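\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rst}{Result}
\renewcommand*{\therst}{\Alph{rst}}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}

\title{A Direct Proof of Uniform Lipschitz Estimates\\ in Bumpy Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the uniform Lipschitz estimate of Kenig and Prange for periodic elliptic systems above an oscillating boundary without structure. We test the system against a corrected solution of the homogenized adjoint problem in the flat half-space, and absorb the error. The proof needs no compactness argument, no excess decay iteration and no boundary corrector. It relies on no earlier uniform estimate, and it treats interior and boundary points together. The uniform H\"older estimate and the Lipschitz estimate with two unrelated scales follow from the same computation.
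\end{abstract}

\section{Introduction}

We study gradient bounds, uniform in $\eps>0$, for weak solutions $u^\eps=u^\eps(x)\in\R^N$ of
\begin{equation}\label{sys}
\left\{
\begin{array}{rll}
-\nabla\cdot A(x/\eps)\nabla u^\eps&=f+\nabla\cdot F,&x\in D^\eps(0,1),\\
u^\eps&=0,&x\in \Delta^\eps(0,1),
\end{array}
\right.
\end{equation}
where
\begin{align*}
D^\eps(0,r)&:=\{(x',x_d):\ x'\in(-r,r)^{d-1},\ 0<x_d-\eps\psi(x'/\eps)<r\},\\
\Delta^\eps(0,r)&:=\{(x',x_d):\ x'\in(-r,r)^{d-1},\ x_d=\eps\psi(x'/\eps)\}.
\end{align*}
The matrix $A$ is periodic. The profile $\psi$ is bounded and smooth, but its oscillations are arbitrary.

In the interior and near a fixed smooth boundary, such bounds are due to Avellaneda and Lin \cite{AL}, who proved them by compactness. Kenig and Prange \cite{KP} extended that method to \eqref{sys}. Their proof runs the compactness scheme once to get a uniform H\"older estimate. This yields bounds on the Green kernel of the bumpy domain, and then on two correctors adapted to the boundary. A second run of the scheme, with these correctors, gives the Lipschitz estimate. In \cite{KP2} they obtained the estimate at scales above $\eps$ for Lipschitz $\psi$, by solving a boundary layer problem through a Dirichlet to Neumann operator.

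The other known route is the excess decay method of Armstrong and Smart \cite{AS}, developed up to the boundary in \cite{ASh,Shen}. One proves a rate of homogenization, deduces that the distance from $u^\eps$ to affine functions improves from one scale to the next, and applies an iteration lemma which also controls the slopes. Gu and Zhuge \cite{GZ} and Zhuge \cite{Z} brought this method to bumpy domains; see also \cite{HPZ} for fluids. They avoid boundary correctors by comparing $u^\eps$, at each scale, with a solution in a flat domain, using a Meyers type estimate. Theirs is the simplest earlier approach to \eqref{sys} that we know of. It also covers measurable coefficients and more general domains than ours. Iterations of this kind remain the usual tool in recent work, for instance \cite{BFJR,NWXZ}.

Our purpose is to show that the theorem of \cite{KP} follows directly from the weak formulation, once the test function is well chosen.

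\subsection{Framework}

The setting is that of \cite{KP}. Fix $d\geq2$, $N\geq1$, $\lambda>0$, $0<\nu_0<1$, $M_0>0$ and a modulus of continuity $\omega$. The class $\mathcal A^{0,\nu_0}$ consists of the real $\mathbb Z^d$-periodic matrices $A=(A^{\alpha\beta}_{ij}(y))$, $1\leq\alpha,\beta\leq d$, $1\leq i,j\leq N$, such that
\begin{equation*}
\|A\|_{L^\infty}+[A]_{C^{0,\nu_0}}\leq M_0,\qquad \lambda|\xi|^2\leq A(y)\xi\cdot\xi\leq\lambda^{-1}|\xi|^2\quad\mbox{for all }y\in\R^d,\ \xi\in\R^{dN}.
\end{equation*}
No symmetry is required, and $(A^*)^{\alpha\beta}_{ij}:=A^{\beta\alpha}_{ji}$. The class $\mathcal C^{1,\nu_0}_{M_0}$ consists of the functions $\psi$ on $\R^{d-1}$ with
\begin{equation*}
0\leq\psi\leq M_0,\qquad\|\nabla\psi\|_{L^\infty}+[\nabla\psi]_{C^{0,\nu_0}}\leq M_0.
\end{equation*}
In the class $\mathcal C^{1,\omega}_{M_0}$, the H\"older semi-norm is omitted and $\nabla\psi$ has modulus of continuity $\omega$.

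\subsection{Outline of the main results}

\begin{rst}[Lipschitz]\label{rstlip}
Let $0<\mu<1$ and $\kappa>0$. There is $C=C(d,N,M_0,\lambda,\nu_0,\kappa,\mu)$ such that for all $\psi\in\mathcal C^{1,\nu_0}_{M_0}$, $A\in\mathcal A^{0,\nu_0}$, $\eps>0$, $f\in L^{d+\kappa}(D^\eps(0,1))$ and $F\in C^{0,\mu}(D^\eps(0,1))$, every weak solution of \eqref{sys} satisfies
\begin{equation}\label{estlip}
\|\nabla u^\eps\|_{L^\infty(D^\eps(0,1/2))}\leq C\left\{\|u^\eps\|_{L^2(D^\eps(0,1))}+\|f\|_{L^{d+\kappa}(D^\eps(0,1))}+[F]_{C^{0,\mu}(D^\eps(0,1))}\right\}.
\end{equation}
\end{rst}

Since $|D^\eps(0,1)|=2^{d-1}$, this contains the main theorem of \cite{KP} (Result B and Theorem 16 there), which has $\|u^\eps\|_{L^\infty}$ and $\|F\|_{C^{0,\mu}}$ on the right. Two further results of \cite{KP} come as by-products.

\begin{rst}[H\"older]\label{rsthol}
Let $\kappa,\kappa'>0$ and $\mu:=\min\left(1-d/(d+\kappa),2-d/(d/2+\kappa')\right)$. There is $C=C(d,N,M_0,\lambda,\nu_0,\omega,\kappa,\kappa')$ such that for all $\psi\in\mathcal C^{1,\omega}_{M_0}$, $A\in\mathcal A^{0,\nu_0}$ and $\eps>0$, every weak solution of \eqref{sys} satisfies
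\begin{equation}\label{esthol}
\|u^\eps\|_{C^{0,\mu}(D^\eps(0,1/2))}\leq C\left\{\|u^\eps\|_{L^2(D^\eps(0,1))}+\|f\|_{L^{d/2+\kappa'}(D^\eps(0,1))}+\|F\|_{L^{d+\kappa}(D^\eps(0,1))}\right\}.
\end{equation}
\end{rst}

\begin{rst}[Two scales]\label{rsttwo}
Result \ref{rstlip} remains true if the coefficients are $A(x/\eps)$ and the sets $D^\eps$, $\Delta^\eps$ are replaced by $D^{\eps'}$, $\Delta^{\eps'}$. The constant is independent of $\eps>0$ and $\eps'>0$.
\end{rst}

The kernel expansions of \cite{KP} are not revisited here.

\subsection{Comments and strategy of proof}

Fix a point $x_0$ and a scale $r\gg\eps$, and let $w:=r+|x-x_0|$. A smooth average of $\nabla u^\eps$ at scale $r$ near $x_0$ is represented by a solution $G$ of the homogenized adjoint system in the flat half-space, and $|\nabla^kG|\leq Cw^{1-d-k}$. We add the periodic corrector to $G$, cut the result off in a layer $\Sigma$ of width $O(\eps)$ which contains the bumps, and use it as a test function in \eqref{sys}. The error is the integral of $|\nabla u^\eps|$ against
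\begin{equation*}
\eps w^{-d-1}+\mathbf 1_\Sigma\, w^{-d}.
\end{equation*}
Unlike $w^{-d}$, this kernel is integrable, with mass $O(\eps/r)$. The error is therefore a small multiple of a maximal function of $\nabla u^\eps$. Caccioppoli's inequality bounds that maximal function by the smooth averages, so the error can be absorbed. We never approximate $u^\eps$, either by another solution or by an affine function.

\paragraph{Sources of the ingredients}
Corrected adjoint test functions go back to Murat and Tartar \cite{MT}, and are used for convergence rates in \cite{Su}. The flux corrector and the cut-off in a boundary layer are classical \cite{JKO}. That the bumps cost only a power of $\eps/r$ is the point of view of \cite{GZ,Z}. The duality argument for the decay of $G$ is familiar from the study of Green kernels \cite{HK,BGO}. Controlling the gradient of a solution by its spatial averages is an idea found in \cite{AKM,BGO}, and Trudinger \cite{T} proved Schauder estimates by mollifying and absorbing. What we have not found in the literature is the combination of these tools into a proof of the uniform Lipschitz estimate without iteration.

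\subsection{Overview of the paper}

Section \ref{secprelim} lists the textbook facts that we use. The function $G$ is built in section \ref{sectest}. Section \ref{seclarge} contains the main computation, and Result \ref{rstlip} is deduced from it in section \ref{seclip}. Results \ref{rsthol} and \ref{rsttwo} are proved in section \ref{secgen}, which is not needed for Result \ref{rstlip}.

\subsection{Further notations}

Repeated Greek indices are summed. We write $\R^d_+:=\{x_d>0\}$ and $B^+(z,t):=B(z,t)\cap\R^d_+$. Given an open set $\Omega$ and a point $x_0$, we put $B_t:=B(x_0,t)$ and
\begin{equation}\label{doubling}
\|g\|_t:=\Bigl(t^{-d}\int_{\Omega\cap B_t}|g|^2\Bigr)^{1/2},\qquad\mbox{so that}\quad\|g\|_s\leq(t/s)^{d/2}\|g\|_t\quad\mbox{for }s\leq t.
\end{equation}
We call $u\in H^1(\Omega\cap B_R)$ a \emph{solution in $B_R$}, with coefficients $a=a(x)$ and sources $f$, $F$, if $\zeta u\in H^1_0(\Omega)$ for all $\zeta\in C^\infty_c(B_R)$ and
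\begin{equation}\label{weak}
\int a\nabla u\cdot\nabla\varphi=\int f\cdot\varphi-\int F\cdot\nabla\varphi\qquad\mbox{for all }\varphi\in H^1_0(\Omega\cap B_R).
\end{equation}
The functions $u$, $f$, $F$ are extended by zero outside $\Omega$, so $u\in H^1(B_R)$. Finally, $\varrho\in C^\infty_c(B(0,1))$ is a fixed nonnegative function of integral $1$, and $\varrho_s:=s^{-d}\varrho(\cdot/s)$.

\section{Preliminaries}\label{secprelim}

\subsection{Classical regularity}

Let $u$ be a solution in $B_{2r}$ with bounded elliptic coefficients, and let $c\in\R^N$. If $c=0$ or $B_{2r}\subset\Omega$, we may take $\varphi=\zeta^2(u-c)$ in \eqref{weak}. This gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\|\nabla u\|_r\leq C\left\{r^{-1}\|u-c\|_{2r}+r\|f\|_{2r}+\|F\|_{2r}\right\}.
\end{equation}
We also use the interior and boundary Schauder estimates in the two forms below; see \cite{ADN} and \cite[Chapters 4 and 5]{GM}. Neither involves fast oscillations.

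\begin{theo}[constant coefficients]\label{theoconst}
Let $A_0$ be a constant elliptic matrix, $z\in\R^d$, $t>0$ and $h\in C^\infty(\R^d)$. Let $v\in H^1(B^+(z,t))$ solve $\nabla\cdot A_0\nabla v=\nabla\cdot h$ and vanish on $B(z,t)\cap\{x_d=0\}$. Then $v$ is smooth up to the flat boundary, and
\begin{equation*}
\sup_{B^+(z,t/2)}\left(|\nabla v|+t|\nabla^2v|\right)\leq Ct^{-d/2}\|\nabla v\|_{L^2(B^+(z,t))}+C\sum_{k=0}^2t^k\|\nabla^kh\|_{L^\infty(B(z,t))}.
\end{equation*}
Here $C$ depends on $d$, $N$, a bound for $|A_0|$ and the ellipticity constant.
\end{theo}

\begin{theo}[classical Lipschitz regularity]\label{theoschauder}
Let $\Omega=\{x_d>g(x')\}$, $x_0\in\Omega$, $r>0$, $p>d$ and $0<\mu<1$. Assume that $a$ is elliptic with constant $\lambda$ and that
\begin{equation*}
\|a\|_{L^\infty}+\|\nabla g\|_{L^\infty}+r^{\nu_0}[a]_{C^{0,\nu_0}}+r^{\nu_0}[\nabla g]_{C^{0,\nu_0}}\leq\Lambda.
\end{equation*}
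Then any solution in $B_r$ with $f\in L^p$ and $F\in C^{0,\mu}$ is $C^1$ in $\Omega\cap B_r$, and
\begin{equation*}
|\nabla u(x_0)|\leq C\left\{\|\nabla u\|_r+r^{1-d/p}\|f\|_{L^p(\Omega\cap B_r)}+r^\mu[F]_{C^{0,\mu}(\Omega\cap B_r)}\right\},
\end{equation*}
with $C=C(d,N,\lambda,\Lambda,\nu_0,p,\mu)$.
\end{theo}

\subsection{Periodic correctors}

Let $A\in\mathcal A^{0,\nu_0}$. Only the correctors of $A^*$ are needed. Let $\chi^\beta=\chi^\beta(y)\in M_N(\R)$ be the periodic solution with mean zero of $\partial_\alpha(A^{*\alpha\beta}+A^{*\alpha\gamma}\partial_\gamma\chi^\beta)=0$, and let $A_0^{\alpha\beta}$ be the mean of the expression in parentheses. The matrix $A_0$ is elliptic, because
\begin{equation*}
A_0\xi\cdot\xi=\int_{\mathbb T^d}A^*(\xi+\nabla\chi^\beta\xi^\beta)\cdot(\xi+\nabla\chi^\gamma\xi^\gamma)\geq\lambda|\xi|^2.
\end{equation*}
Solve $\Delta H^{\alpha\beta}=A^{*\alpha\beta}+A^{*\alpha\gamma}\partial_\gamma\chi^\beta-A_0^{\alpha\beta}$ on $\mathbb T^d$ and put $\Phi^{\gamma\alpha\beta}:=\partial_\gamma H^{\alpha\beta}-\partial_\alpha H^{\gamma\beta}$. The function $\partial_\gamma H^{\gamma\beta}$ is periodic and harmonic, hence constant. Therefore
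\begin{equation}\label{flux}
A^{*\alpha\beta}+A^{*\alpha\gamma}\partial_\gamma\chi^\beta=A_0^{\alpha\beta}+\partial_\gamma\Phi^{\gamma\alpha\beta},\qquad\Phi^{\gamma\alpha\beta}=-\Phi^{\alpha\gamma\beta}.
\end{equation}
By the energy and Schauder estimates on the torus, $|A_0|+\|\chi\|_{C^1}+\|\Phi\|_{C^1}\leq C(d,N,M_0,\lambda,\nu_0)$. In sections \ref{sectest} and \ref{seclarge}, constants depend on these five parameters only, unless a subscript $\theta$ indicates a further dependence.

\section{A test function in the flat half-space}\label{sectest}

The function below is a mollified derivative of the Green kernel of $-\nabla\cdot A_0\nabla$ in $\R^d_+$. Its decay is classical, but we include a proof valid for all $d\geq2$.

\begin{lem}[test function]\label{lemtest}
Let $y\in\R^d$, $s>0$ and $\xi\in\R^{dN}$ with $|\xi|=1$. There is $G\in C^\infty(\overline{\R^d_+};\R^N)$, vanishing on $\{x_d=0\}$, such that
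\begin{gather}
\int_{\R^d_+}\nabla v\cdot A_0\nabla G=\xi\cdot(\varrho_s*\nabla v)(y)\qquad\mbox{for all }v\in H^1_0(\R^d_+),\label{repr}\\
|\nabla^kG(x)|\leq C(s+|x-y|)^{1-d-k}\qquad\mbox{for }x\in\R^d_+,\ k=0,1,2.\label{decay}
\end{gather}
\end{lem}

\begin{proof}
By scaling we may take $s=1$. Let $h:=\varrho(y-\cdot)\xi$, and let $V$ be the completion of $C^\infty_c(\R^d_+)$ for the norm $\|\nabla\cdot\|_{L^2}$. The Lax--Milgram lemma gives $G\in V$ such that \eqref{repr} holds for all $v\in V$, and $\|\nabla G\|_{L^2}\leq C$. Theorem \ref{theoconst} on unit balls yields $|\nabla G|+|\nabla^2G|\leq C$.

Now let $t:=|x-y|/2\geq2$ and $I:=\|\nabla G\|_{L^2(B^+(x,t))}$. Define $v\in V$ by
\begin{equation*}
\int_{\R^d_+}\nabla v\cdot A_0\nabla\varphi=\int_{B^+(x,t)}\nabla G\cdot\nabla\varphi\qquad\mbox{for all }\varphi\in V.
\end{equation*}
Then $\|\nabla v\|_{L^2}\leq CI$, and $\nabla\cdot A_0^*\nabla v=0$ in $B^+(y,t)$. Take $\varphi=G$, then use \eqref{repr} and Theorem \ref{theoconst}:
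\begin{equation*}
I^2=\int_{\R^d_+}h\cdot\nabla v\leq\|\nabla v\|_{L^\infty(B^+(y,1))}\leq Ct^{-d/2}I.
\end{equation*}
Since $h=0$ in $B(x,t)$, Theorem \ref{theoconst} gives $|\nabla G(x)|+t|\nabla^2G(x)|\leq Ct^{-d/2}I\leq Ct^{-d}$. This proves \eqref{decay} for $k=1,2$.

For $k=0$, choose $e=\pm e_1$ with $e\cdot(x-y)\geq0$. Integrating $\nabla G$ vertically from the boundary shows that $G(x+\tau e)\to0$ as $\tau\to\infty$. Hence $|G(x)|\leq C\int_0^\infty(1+|x-y|+\tau)^{-d}d\tau$, which is the claim.
\end{proof}

\section{Large scale estimate}\label{seclarge}

In this section $\Omega$ is any open set such that, for some $\ell>0$,
\begin{equation}\label{slab}
\{x_d>\ell\}\subset\Omega\subset\R^d_+.
\end{equation}
The center $x_0$ may lie at any distance from $\partial\Omega$.

\begin{prop}\label{proplarge}
Let $A\in\mathcal A^{0,\nu_0}$ and $0<\eps\leq\ell\leq R$. Let $u$ be a solution in $B_R$ with coefficients $A(x/\eps)$ and sources $f,F\in L^2$. Then for all $\ell\leq r\leq R$,
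\begin{equation}\label{estlarge}
\|\nabla u\|_r\leq C\left\{\|\nabla u\|_R+R^{-1}\|u\|_R+\int_r^R\bigl(t\|f\|_t+\|F\|_t\bigr)\frac{dt}t\right\}.
\end{equation}
\end{prop}

Replacing $u$ by $u(R\,\cdot)/R$, we assume that $R=1$. Let $S(r)$ be the quantity in braces in \eqref{estlarge}, and set
\begin{equation*}
\M(r):=\sup_{r\leq t\leq1}\|\nabla u\|_t,\qquad m_\theta(r):=\sup_{|y-x_0|\leq3r}|(\varrho_{\theta r}*\nabla u)(y)|.
\end{equation*}
Both $S$ and $\M$ are finite and nonincreasing. The proposition follows from two inequalities, each valid for
\begin{equation*}
0<\theta\leq1/2\qquad\mbox{and}\qquad2\ell\leq r\leq1/16.
\end{equation*}

\begin{lem}[bound on the averages]\label{lemav}
We have $m_\theta(r)\leq C_\theta\left\{(\ell/r)^{1/2}\M(r)+S(r)\right\}$.
\end{lem}

\begin{lem}[from averages to energy]\label{lemen}
We have $\|\nabla u\|_r\leq C_0\left\{\theta\M(r)+m_\theta(r)+S(r)\right\}$, with $C_0$ independent of $\theta$.
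\end{lem}

\subsection{Proof of Lemma \ref{lemav}}

All integrals in $x$ are over $\R^d_+\cap B_{1/2}$ unless indicated otherwise.

\subsubsection*{First step: representation}

Let $|y-x_0|\leq3r$ and $|\xi|=1$, and let $G$ be given by Lemma \ref{lemtest} with $s=\theta r$. Take a cut-off $\zeta\in C^\infty_c(B_{1/2})$ equal to $1$ on $B_{1/4}$, hence on $B(y,s)$. Put $\varphi:=\zeta G$ and $w(x):=r+|x-x_0|$. Since $\theta w\leq4(s+|x-y|)$, and $w\leq1$ on $B_{1/2}$, \eqref{decay} gives
\begin{equation}\label{decayphi}
|\nabla^kG|+|\nabla^k\varphi|\leq C_\theta w^{1-d-k},\qquad k=0,1,2.
\end{equation}
Apply \eqref{repr} to $v=\zeta u$, and move $\zeta$ from $u$ to $G$. The two terms containing $\nabla\zeta$ are supported in $\{w\geq1/4\}$, so
\begin{equation}\label{step1}
|\xi\cdot(\varrho_s*\nabla u)(y)|\leq\left|\int\nabla u\cdot A_0\nabla\varphi\right|+C_\theta\bigl(\|u\|_1+\|\nabla u\|_1\bigr).
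\end{equation}

\subsubsection*{Second step: use of the system}

Let $\eta=\eta(x_d)\in[0,1]$ be smooth, with $\eta=0$ for $x_d\leq2\ell$, $\eta=1$ for $x_d\geq3\ell$, and $|\eta'|\leq2/\ell$. By \eqref{slab}, the function
\begin{equation*}
\varphi^\eps:=\eta\left(\varphi+\eps\chi^\beta(x/\eps)\partial_\beta\varphi\right)
\end{equation*}
belongs to $C^1_c(\Omega\cap B_{1/2})$. Put
\begin{equation*}
\Sigma:=\{0<x_d<3\ell\},\qquad E:=\ell w^{-d-1}+\mathbf 1_\Sigma\,w^{-d},
\end{equation*}
and write $O(E)$ for any function bounded by $C_\theta E$.

Along a vertical segment in $\Sigma$, the weight $w$ changes by a factor at most $4$, because $w\geq\ell$. As $\varphi=0$ on $\{x_d=0\}$, \eqref{decayphi} gives $|\varphi|\leq C_\theta\ell w^{-d}$ in $\Sigma$. Thus, when we differentiate $\varphi^\eps$, the terms containing $\eta'$, $1-\eta$ or $\eps\nabla^2\varphi$ are all $O(E)$:
\begin{equation*}
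\partial_\gamma\varphi^\eps=\partial_\gamma\varphi+(\partial_\gamma\chi^\beta)(x/\eps)\partial_\beta\varphi+O(E).
\end{equation*}
Note also that $|\varphi^\eps|\leq C_\theta w^{1-d}$ and $|\nabla\varphi^\eps|\leq C_\theta w^{-d}$. By \eqref{flux},
\begin{equation}\label{key}
A^{*\alpha\gamma}(x/\eps)\partial_\gamma\varphi^\eps=A_0^{\alpha\beta}\partial_\beta\varphi+\partial_\gamma\left[\eps\Phi^{\gamma\alpha\beta}(x/\eps)\partial_\beta\varphi\right]+O(E).
\end{equation}
The middle term on the right is a bounded field which vanishes outside the support of $\zeta$. It is divergence free in $\R^d_+$, by the skew-symmetry of $\Phi$. Since $u$ has zero trace on $\{x_d=0\}$, its integral against $\partial_\alpha u$ is zero. Multiplying \eqref{key} by $\partial_\alpha u$, integrating, and using \eqref{weak} with the test function $\varphi^\eps$, we obtain
\begin{equation}\label{step2}
\left|\int\nabla u\cdot A_0\nabla\varphi\right|\leq C_\theta\int\left(|f|w^{1-d}+|F|w^{-d}+|\nabla u|E\right).
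\end{equation}

\subsubsection*{Third step: size of the error}

Let $1\leq b\leq d+1$. For $x\in B_{1/2}$ we have $w(x)^{-b}\leq C\int_r^1\mathbf 1_{B_t}(x)t^{-b-1}dt$. Hence, for any function $g$,
\begin{equation}\label{cake}
\int|g|w^{-b}\leq C\int_r^1t^{-b}\Bigl(\int_{B_t}|g|\Bigr)\frac{dt}t.
\end{equation}
If $g=0$ outside $\Omega$, the Cauchy--Schwarz inequality and $|B_t\cap\Sigma|\leq C\ell t^{d-1}$ give
\begin{equation*}
\int_{B_t}|g|\leq Ct^d\|g\|_t,\qquad\int_{B_t\cap\Sigma}|g|\leq C(\ell/t)^{1/2}t^d\|g\|_t.
\end{equation*}
The right hand side of \eqref{step2} is therefore at most
\begin{equation*}
C_\theta\int_r^1\left\{t\|f\|_t+\|F\|_t+\left(\ell/t+(\ell/t)^{1/2}\right)\|\nabla u\|_t\right\}\frac{dt}t\leq C_\theta\left\{S(r)+(\ell/r)^{1/2}\M(r)\right\}.
\end{equation*}
Insert this in \eqref{step1} and take the supremum over $\xi$ and $y$.\qed

\subsection{Proof of Lemma \ref{lemen}}

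Let $\bar u:=\varrho_{\theta r}*u$, $z:=x_0-3re_d$ and $c:=\bar u(z)$. If $B_{2r}\not\subset\Omega$, then $x_{0,d}<2r+\ell$ by \eqref{slab}. In that case $z_d<-r/2$, so $u=0$ on $B(z,\theta r)$ and $c=0$. Hence \eqref{cacc} always applies with this $c$. Moreover,
\begin{equation*}
\|u-\bar u\|_{L^2(B_{2r})}\leq\theta r\|\nabla u\|_{L^2(B_{3r})}\qquad\mbox{and}\qquad\sup_{B_{2r}}|\bar u-c|\leq5r\,m_\theta(r),
\end{equation*}
so that $r^{-1}\|u-c\|_{2r}\leq C\{\theta\M(r)+m_\theta(r)\}$. By \eqref{doubling}, the source terms in \eqref{cacc} are bounded by a constant times the part $2r\leq t\leq4r$ of the integral in $S(r)$.\qed

\subsection{Proof of Proposition \ref{proplarge}}

Let $K\geq2$ and $K\ell\leq r\leq t\leq1$. If $t\leq1/16$, the two lemmas at radius $t$ give
\begin{equation*}
\|\nabla u\|_t\leq\left(C_0\theta+C_\theta K^{-1/2}\right)\M(r)+C_\theta S(r).
\end{equation*}
If $t>1/16$, then $\|\nabla u\|_t\leq4^dS(r)$ by \eqref{doubling}. Fix $\theta$, and then $K$, so that the factor in parentheses is at most $1/2$. Taking the supremum over $t$ yields
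\begin{equation*}
\M(r)\leq\tfrac12\M(r)+CS(r).
\end{equation*}
This proves \eqref{estlarge} for $K\ell\leq r\leq1$. If $\ell\leq r<K\ell$, let $r':=\min(K\ell,1)$. Then $\|\nabla u\|_r\leq K^{d/2}\|\nabla u\|_{r'}\leq CS(r')\leq CS(r)$.\qed

\section{Boundary Lipschitz estimate}\label{seclip}

\begin{proof}[Proof of Result \ref{rstlip}]
Write $u=u^\eps$, let $J$ be the quantity in braces in \eqref{estlip}, and fix $x_0\in D^\eps(0,1/2)$. Put
\begin{equation*}
\Omega:=\{x_d>\eps\psi(x'/\eps)\},\qquad L:=1+M_0,\qquad\ell:=L\eps,\qquad R:=1/(8L).
\end{equation*}
Then \eqref{slab} holds. The function $x_d-\eps\psi(x'/\eps)$ is $L$-Lipschitz, so $\Omega\cap B_{2R}\subset D^\eps(0,1)$ and $u$ is a solution in $B_{2R}$. Subtracting a constant from $F$ does not change the system, so we may assume that $F(x_0)=0$. Then
\begin{equation}\label{sources}
t\|f\|_t+\|F\|_t\leq CJ\left(t^{\kappa/(d+\kappa)}+t^\mu\right)\qquad\mbox{for }0<t\leq2R,
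\end{equation}
and \eqref{cacc} with $c=0$ gives $\|\nabla u\|_R\leq CJ$. Consequently
\begin{equation*}
\|\nabla u\|_r\leq CJ\qquad\mbox{for }r:=\min(\ell,R).
\end{equation*}
Indeed, we have just seen this if $r=R$, and otherwise it follows from Proposition \ref{proplarge} and \eqref{sources}. Since $r\leq L\eps$, Theorem \ref{theoschauder} applies in $B_r$ to $a=A(\cdot/\eps)$ and $g=\eps\psi(\cdot/\eps)$, with $\Lambda=2LM_0$. It gives $|\nabla u(x_0)|\leq CJ$.
\end{proof}

\section{Further consequences}\label{secgen}

\subsection{Boundary H\"older estimate}

Below the scale $\eps$ we need the Morrey counterpart of Theorem \ref{theoschauder}, which is equally classical \cite[Chapter 5]{GM}. Assume that $a$ is elliptic, and that $a(r\,\cdot)$ and $(\nabla g)(r\,\cdot)$ are bounded with a given modulus of continuity. Let $u$ be a solution in $B_r$ with $f=0$ and $F\in L^p$, $d<p<\infty$, and let $\mu=1-d/p$. Then
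\begin{equation}\label{morrey}
t^{1-\mu}\|\nabla u\|_t\leq C\left\{r^{1-\mu}\|\nabla u\|_r+\|F\|_{L^p(\Omega\cap B_r)}\right\}\qquad\mbox{for }0<t\leq r,
\end{equation}
where $C$ depends on $d$, $N$, $p$, the ellipticity constant, the bounds and the modulus.

\begin{proof}[Proof of Result \ref{rsthol}]
Keep $u$, $x_0$, $\Omega$, $\ell$, $R$, $r$ as in section \ref{seclip}, and let $J$ be the quantity in braces in \eqref{esthol}. Put $p:=d/(1-\mu)\leq d+\kappa$ and $q:=d/(2-\mu)\leq d/2+\kappa'$. Extend $f$ by zero outside $D^\eps(0,1)$. It is the divergence of the gradient of its Newtonian potential. Since $1<q<d$ and $1/p=1/q-1/d$, the Hardy--Littlewood--Sobolev inequality bounds this gradient in $L^p$ by $C\|f\|_{L^q}$. We may thus assume that $f=0$ and $\|F\|_{L^p}\leq CJ$, so that $\|F\|_t\leq CJt^{\mu-1}$.

Using \eqref{cacc} and Proposition \ref{proplarge} for $t\geq r$, and \eqref{morrey} for $t\leq r$, we get
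\begin{equation*}
\|\nabla u\|_t\leq CJt^{\mu-1}\qquad\mbox{for all }0<t\leq R\mbox{ and all }x_0\in D^\eps(0,1/2).
\end{equation*}
We conclude by Morrey's argument. By Poincar\'e's inequality on dyadic balls, $u(x_0)$ differs from the mean of $u$ over $B_t$ by at most $CJt^\mu$. With $t=R$ this bounds $|u(x_0)|$. For two points $x_0$, $x_1$ at distance $t\leq R/2$, comparing the means over $B(x_1,t)\subset B(x_0,2t)$ gives $|u(x_0)-u(x_1)|\leq CJt^\mu$.
\end{proof}

\subsection{Two different scales}

Periodicity entered section \ref{seclarge} only through \eqref{flux}. The next lemma allows a H\"older error in that identity.

\begin{lem}[perturbation]\label{lempert}
Let $0<\ell\leq R$ and assume \eqref{slab}. Let $a=a(x)$ and a constant matrix $a_0$ be bounded by $\Lambda$ and elliptic with constant $1/\Lambda$. Assume that there are $C^1$ fields $X^\beta$ and $Y^{\gamma\alpha\beta}=-Y^{\alpha\gamma\beta}$ on $B_R$ such that $|X|+|Y|+\ell|\nabla X|\leq\Lambda\ell$ and
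\begin{equation}\label{approx}
\left|a^{*\alpha\beta}+a^{*\alpha\gamma}\partial_\gamma X^\beta-a_0^{\alpha\beta}-\partial_\gamma Y^{\gamma\alpha\beta}\right|\leq\Lambda(|x-x_0|/R)^{\nu_0}.
\end{equation}
Then every solution in $B_R$ with coefficients $a$ satisfies
\begin{equation*}
\|\nabla u\|_\ell\leq C(d,N,\Lambda,\nu_0)\left\{\|\nabla u\|_R+\int_\ell^R\bigl(t\|f\|_t+\|F\|_t\bigr)\frac{dt}t\right\}.
\end{equation*}
\end{lem}

\begin{proof}
Take $R=1$, and repeat section \ref{seclarge} with $a_0$, $X$, $Y$ in place of $A_0$, $\eps\chi(\cdot/\eps)$, $\eps\Phi(\cdot/\eps)$. The only change is an additional error $C_\theta w^{\nu_0-d}$ in \eqref{key}. By \eqref{cake}, it adds to the bound of Lemma \ref{lemav} the term
\begin{equation*}
C_\theta\int_r^1t^{\nu_0}\|\nabla u\|_t\frac{dt}t\leq C_\theta\left\{\tau^{\nu_0}\M(r)+\tau^{-d/2}\|\nabla u\|_1\right\},\qquad\mbox{for any }0<\tau<1.
\end{equation*}
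Choosing $\tau$ small once $\theta$ is fixed, we absorb as before and obtain \eqref{estlarge}.

It remains to remove $\|u\|_1$. By \eqref{doubling} we may assume that $\ell\leq1/4$. If $B_{1/2}\subset\Omega$, apply \eqref{estlarge} in $B_{1/2}$ to $u$ minus its mean, and use Poincar\'e's inequality. Otherwise $x_{0,d}<3/4$. Then $u$ vanishes on a fixed fraction of $B_1$, and $\|u\|_1\leq C\|\nabla u\|_1$.
\end{proof}

\begin{proof}[Proof of Result \ref{rsttwo}]
Keep $u$, $x_0$, $J$, $L$, $R$ and the normalization \eqref{sources} as in section \ref{seclip}, now with $\Omega=\{x_d>\eps'\psi(x'/\eps')\}$. Put
\begin{equation*}
r_1:=\min\bigl(R,L\max(\eps,\eps')\bigr),\qquad r_2:=\min\bigl(R,L\min(\eps,\eps')\bigr).
\end{equation*}
As in section \ref{seclip}, Proposition \ref{proplarge} with $\ell=L\max(\eps,\eps')$ gives $\|\nabla u\|_{r_1}\leq CJ$, and Theorem \ref{theoschauder} applies in $B_{r_2}$. So it suffices to show that $\|\nabla u\|_{r_2}\leq CJ$. By \eqref{doubling} we may assume that $L^2r_2\leq r_1$, and then $r_2=L\min(\eps,\eps')$.

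If $\eps'\leq\eps$, apply Lemma \ref{lempert} in $B_{r_1}$ with $\ell=r_2$, $X=0$, $Y=0$ and $a_0=A^*(x_0/\eps)$. Condition \eqref{approx} holds because $r_1\leq L\eps$.

If $\eps<\eps'$, we flatten the boundary by $z=\Psi(x):=(x',x_d-\eps'\psi(x'/\eps'))$. This map preserves volume, and $\Psi$ and $\Psi^{-1}$ are $L$-Lipschitz. Let $P$ be its Jacobian matrix, $P_0:=P(x_0)$ and $z_0:=\Psi(x_0)$. In the variable $z$, the domain is $\R^d_+$, the coefficients are $a=PA(x/\eps)P^T$ and the sources are $f$ and $PF$. Set $a_0:=P_0A_0P_0^T$ and
\begin{equation*}
X^\beta(z):=\eps P_0^{\beta\beta'}\chi^{\beta'}(x/\eps),\qquad Y^{\gamma\alpha\beta}(z):=\eps P_0^{\gamma\gamma'}P_0^{\alpha\alpha'}P_0^{\beta\beta'}\Phi^{\gamma'\alpha'\beta'}(x/\eps).
\end{equation*}
Expand the left hand side of \eqref{approx} by the chain rule $\nabla_x=P^T\nabla_z$. With $P$ replaced by $P_0$, it vanishes by \eqref{flux}. Since $A$, $\nabla\chi$, $\nabla\Phi$, $P$ and $P^{-1}$ are bounded, it is at most
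\begin{equation*}
C|P-P_0|\leq C(|z-z_0|/\eps')^{\nu_0}\leq C(L|z-z_0|/r_1)^{\nu_0}.
\end{equation*}
Hence Lemma \ref{lempert} applies in $B(z_0,r_1/L)\subset\Psi(B_{r_1})$ with $\ell=Lr_2$. The new sources still satisfy \eqref{sources} in this ball, and $\Psi(B_{r_2})\subset B(z_0,Lr_2)$. Therefore $\|\nabla u\|_{r_2}\leq CJ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. \emph{Comm. Pure Appl. Math.}, 17:35--92, 1964.

\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat. Mesoscopic higher regularity and subadditivity in elliptic homogenization. \emph{Comm. Math. Phys.}, 347, 2016. arXiv:1507.06935.

\bibitem{ASh} S. Armstrong and Z. Shen. Lipschitz estimates in almost-periodic homogenization. \emph{Comm. Pure Appl. Math.}, 69, 2016.

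\bibitem{AS} S. Armstrong and C. Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49, 2016.

\bibitem{AL} M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.}, 40:803--847, 1987.

\bibitem{BFJR} P. Bella, J. Fischer, M. Josien and C. Raithel. Regularity theorems for random elliptic operators on domains. arXiv:2604.01209.

\bibitem{BGO} P. Bella, A. Giunti and F. Otto. Quantitative stochastic homogenization: local control of homogenization error through corrector. arXiv:1504.02487.

\bibitem{GM} M. Giaquinta and L. Martinazzi. \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}. Second edition, Edizioni della Normale, Pisa, 2012.

\bibitem{GZ} S. Gu and J. Zhuge. Large-scale regularity of nearly incompressible elasticity in stochastic homogenization. arXiv:2004.14568.

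\bibitem{HPZ} M. Higaki, C. Prange and J. Zhuge. Large-scale regularity for the stationary Navier--Stokes equations over non-Lipschitz boundaries. arXiv:2106.09160.

\bibitem{HK} S. Hofmann and S. Kim. The Green function estimates for strongly elliptic systems of second order. \emph{Manuscripta Math.}, 124, 2007.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, Berlin, 1994.

\bibitem{KP} C. Kenig and C. Prange. Uniform Lipschitz estimates in bumpy half-spaces. \emph{Arch. Ration. Mech. Anal.}, 216:703--765, 2015. arXiv:1406.0344.

\bibitem{KP2} C. Kenig and C. Prange. Improved regularity in bumpy Lipschitz domains. \emph{J. Math. Pures Appl.}, 113, 2018. arXiv:1504.01638.

\bibitem{MT} F. Murat and L. Tartar. $H$-convergence. In \emph{Topics in the Mathematical Modelling of Composite Materials}. Birkh\"auser, Boston, 1997.

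\bibitem{NWXZ} W. Niu, Y. Wang, Y. Xu and J. Zhuge. Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies. arXiv:2611.39294.

\bibitem{Shen} Z. Shen. Boundary estimates in elliptic homogenization. \emph{Anal. PDE}, 10, 2017. arXiv:1505.00694.

\bibitem{Su} T. A. Suslina. Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates. \emph{Mathematika}, 59, 2013.

\bibitem{T} N. S. Trudinger. A new approach to the Schauder estimates for linear elliptic equations. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}, 14, 1986.

\bibitem{Z} J. Zhuge. Regularity theory of elliptic systems in $\eps$-scale flat domains. \emph{Adv. Math.}, 379, 2021. arXiv:2004.05208.

\end{thebibliography}

\end{document}
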